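\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\op}{\mathit{op}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\tg}[1]{\mathtt{#1}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Determinization of Copyless Cost Register Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cost Register Automata (CRAs) compute numerical summaries of a word using a finite control and finitely many registers. They are \emph{copyless} if no update uses a register twice. We prove that, over every semiring, each unambiguous copyless CRA is equivalent to a deterministic copyless CRA. This answers a question of Mazowiecki and Riveros, who established the case of bounded alternation between the two semiring operations. An automaton with $n$ states and $k$ registers can be determinized with at most $16k \cdot 2^n$ registers. The exponential factor is optimal: over the max-plus semiring, $2^{n-1}$ registers can be necessary for $k = n+1$. The construction also covers other sets of operations, such as $\min$, $\max$, addition and subtraction taken together. As consequences, deterministic copyless CRAs are closed under regular look-ahead, are as expressive as CRAs with bounded copying, and have a characterization in monadic second-order logic.
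\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Much of the convenience of finite automata comes from determinization. A specification may guess properties of the input that has not yet been read, and the guesses can be compiled away afterwards. For machines that compute values this step is more delicate, because different guesses may call for different computations on the same intermediate result.

Consider, for example, a log of transactions, each of which applies a long sequence of updates to a balance and is then either committed or aborted. The final balance is easy to describe: guess the fate of each transaction when it begins, and perform its updates only if it will be committed. Exactly one sequence of guesses is correct, so this description is \emph{unambiguous}. The obvious deterministic implementation makes a copy of the balance at the start of every transaction.

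\emph{Cost register automata} (CRAs) \cite{ADDRY} are a model for such computations. A CRA has a finite control and finitely many registers, which are updated with a given set of operations, typically those of a semiring. Particular attention has been paid to \emph{copyless} CRAs, in which the content of a register is never duplicated \cite{ADDRY,MR15,MR19,ACMP,MPS}. The implementation just described is not copyless, and it is natural to ask whether guesses can be eliminated at all in this model.

Mazowiecki and Riveros \cite{MR19} showed that they can if the semiring is commutative and the automaton has \emph{bounded alternation}, meaning that sums and products alternate a bounded number of times in the terms it builds. They left open whether every unambiguous copyless CRA has a deterministic copyless equivalent. There are reasons to expect a negative answer. Deterministic copyless CRAs are not closed under reversal, while those of bounded alternation are \cite{MR19}. Moreover, determinization is impossible when the only operations append letters to strings \cite{AFMRS}. We show that the answer is nevertheless positive for every semiring, commutative or not, and we determine the cost in registers up to a factor linear in the original number of registers.

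In section~\ref{sec:cra}, we define the model and isolate the property of semirings that we need: a term with one hole can be kept in a fixed form, at the price of using each new operand twice.

In section~\ref{sec:det}, we give the determinization. The runs that are still possible form a tree of bounded size, and we store a summary of the updates along each of its unbranched segments. When a guess is refuted, some summaries have to be composed, and this requires copying. The main observation is that the demand for copies is asymmetric: the older of two summaries can be extended without being duplicated. It therefore suffices to compute, from the outset, $2^j$ copies of each summary at depth $j$ in the tree. This supply is never exhausted, however many compositions take place.

In section~\ref{sec:lower}, we prove that no construction can avoid this doubling. Over the max-plus semiring, there is an unambiguous copyless CRA with $n$ states and $n+1$ registers for which every deterministic copyless equivalent has at least $2^{n-1}$ registers.

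In section~\ref{sec:char}, we derive several characterizations and closure properties of deterministic copyless CRAs. Section~\ref{sec:related} discusses related work.

\section{Cost Register Automata}
\label{sec:cra}

We use automata over data words, as in \cite{AFMRS}, so that an update may refer to a value supplied by the input. The automata of \cite{MR19} are those that do not use this feature. Our construction does not introduce it, and our lower bound does not use it.

\subsection{Syntax and Semantics}

Fix a finite set $\Sigma$ of \emph{tags}, a set $D$ of \emph{values}, and a set $\Op$ of operations on $D$ that contains at least one constant. When we work \emph{over a semiring} $(D,+,\cdot,0,1)$, the set $\Op$ consists of $+$, $\cdot$, and all elements of $D$ as constants. A \emph{data word} is a word over $\Sigma \times D$.

Terms are built from $\Op$ and variables. A list of terms is \emph{linear} in a set $V$ of variables if each member of $V$ has at most one occurrence in the whole list. We write $\occ(y,t)$ for the number of occurrences of $y$ in $t$.

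Let $X$ be a finite set of \emph{registers}. A \emph{substitution} assigns a term to each register, and we also regard it as a list of terms. We write $t[\sigma]$ for the result of replacing each register $x$ in $t$ by $\sigma(x)$. Performing $\sigma$ and then $\theta$ gives the substitution $\sigma;\theta$ defined by $(\sigma;\theta)(x) = \theta(x)[\sigma]$.

\begin{definition}[CRA]
A \emph{CRA} is a tuple $\A = (Q,X,\Delta,I,F)$ with the following components.
\begin{itemize}
\item $Q$ and $X$ are finite sets of states and registers.
\item $\Delta$ is a finite set of transitions $(q,a,\theta,q')$, where $q,q' \in Q$, $a \in \Sigma$, and the \emph{update} $\theta$ is a substitution with variables in $X \cup \{\val\}$.
\item $I$ assigns a variable-free substitution to each \emph{initial} state.
\item $F$ assigns a term over $X$ to each \emph{final} state.
\end{itemize}
It is \emph{copyless} if every update and every term $F(q)$ is linear in $X$. The symbol $\val$ may occur any number of times.
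\end{definition}

A \emph{run} on $(a_1,d_1) \cdots (a_h,d_h)$ consists of an initial state $q_0$ and a path of transitions from $q_0$ with tags $a_1,\ldots,a_h$. The registers start with the values given by $I(q_0)$, and the $i$-th update is performed with $\val = d_i$. If the run ends in a final state $q$, it is \emph{accepting}, and its output is the value of $F(q)$.

A CRA is \emph{unambiguous} (a UCRA) if each data word has at most one accepting run. It then computes a partial function from data words to $D$, and two UCRAs are \emph{equivalent} if they compute the same function. A CRA is \emph{deterministic} (a DCRA) if it has at most one initial state and at most one transition for each source state and tag.

We may assume that each state of a UCRA lies on some accepting run. Two different runs on the same word then end in different states, since otherwise a common continuation would give two accepting runs.

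\begin{example}[Transactions]
\label{ex:transactions}
We work over a semiring, with tags $a$, $b$, $\tg{keep}$ and $\tg{drop}$. The input is a sequence of blocks over $\{a,b\}$, each followed by $\tg{keep}$ or $\tg{drop}$. The registers start with $x=1$ and $y=0$, and the output is $x$. A block followed by $\tg{drop}$ has no effect. In the other blocks the updates are
\[
a:\ y := y + \val,
\qquad
b:\ x := x \cdot y + \val,\ y := 0,
\qquad
\tg{keep}:\ y := 0.
\]
Registers that are not mentioned keep their values. A copyless UCRA computes this function by guessing how each block ends.

A DCRA can leave $x$ untouched during a block and maintain the pending map $x \mapsto x \cdot \alpha + \gamma$. To extend this map it needs the value of $y$ twice, so it computes $y$ twice:
\begin{align*}
a:\quad & y_1 := y_1 + \val,\quad y_2 := y_2 + \val, \\
b:\quad & \alpha := \alpha \cdot y_1,\quad \gamma := \gamma \cdot y_2 + \val,\quad y_1 := 0,\quad y_2 := 0.
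\end{align*}
On $\tg{keep}$ it performs $x := x \cdot \alpha + \gamma$. The registers $(\alpha,\gamma,y_1,y_2)$ are set to $(1,0,0,0)$ initially and at the end of each block. This DCRA is copyless.
\end{example}

In Example~\ref{ex:transactions}, the value of $y$ does not depend on further guesses. In general it does, and the lifetimes of different guesses overlap.

\subsection{Templates for Terms with a Hole}

The next definition states what we need from the operations. Its essential requirement is that the old parameters of a term with a hole are used only once when the term is extended.

\begin{definition}[Template System]
\label{def:template}
A \emph{template} is a term $\tau(\Box,\bar z)$ in which the hole $\Box$ and each of the \emph{parameters} $\bar z$ occur exactly once. A \emph{template system of multiplicity} $\lambda \ge 1$ for $\Op$ is a finite set of templates that contains $\Box$ and has the following property. For every $\tau(\Box,\bar z)$ in the set, every $\op \in \Op$ of arity $m \ge 1$, and every $1 \le i \le m$, there are a template $\tau'$ in the set and a list of terms $\bar s$ over $\bar z$ and $\{y_j \mid j \ne i\}$ such that:
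\begin{enumerate}
\item the identity $\op(y_1,\ldots,y_{i-1},\tau(\Box,\bar z),y_{i+1},\ldots,y_m) = \tau'(\Box,\bar s)$ holds in $D$;
\item $\bar s$ is linear in $\bar z$ and has at most $\lambda$ occurrences of each $y_j$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:semiring}
Every semiring has a template system of multiplicity $2$.
\end{lemma}
\begin{proof}
Take $\Box$ and $\tau = z_1 \cdot \Box \cdot z_2 + z_3$. We have
\begin{align*}
y + \tau = \tau + y &= z_1 \cdot \Box \cdot z_2 + (z_3 + y), \\
y \cdot \tau &= (y \cdot z_1) \cdot \Box \cdot z_2 + y \cdot z_3, \\
\tau \cdot y &= z_1 \cdot \Box \cdot (z_2 \cdot y) + z_3 \cdot y.
\end{align*}
The identities for $\Box$ follow by putting $(z_1,z_2,z_3) = (1,1,0)$.
\end{proof}

\begin{example}[Other Operations]
\label{ex:other}
Every monoid has a template system of multiplicity $1$, consisting of $\Box$ and $z_1 \cdot \Box \cdot z_2$.

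The integers with constants, $\min$, $\max$, $+$ and $-$ have one of multiplicity $3$. It consists of $\Box$ and, for $u \in \{z_1 + \Box,\ z_1 - \Box\}$, the terms
\[
u, \quad \max(u,z_2), \quad \min(\max(u,z_2),z_3),
\]
together with their duals under the exchange of $\min$ and $\max$. Adding or subtracting $y$ shifts every parameter. Subtracting a template from $y$ replaces each $z_i$ by $y - z_i$, changes the sign of $\Box$, and passes to the dual. The cases of $\min$ and $\max$ follow from associativity and the identity
\[
\max(y,\min(\max(u,z_2),z_3)) = \min(\max(u,\max(z_2,y)),\max(z_3,y))
\]
and its dual. The template $\Box$ is treated as $0 + \Box$.
\end{example}

\section{From Unambiguous to Deterministic Automata}
\label{sec:det}

Throughout this section we fix a template system of multiplicity $\lambda$ and a copyless UCRA $\A = (Q,X,\Delta,I,F)$ with $n$ states and $k$ registers. The construction has two parts:
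\begin{enumerate}
\item The effect of any sequence of updates is described by one of finitely many \emph{shapes}, together with values for its parameters. We account precisely for the copies that are used when a shape is extended.
\item The runs of $\A$ are arranged in a tree whose nodes carry shapes. The number of stored copies of a parameter grows geometrically with the depth of its node.
\end{enumerate}

\subsection{Shapes}

Let $\Op_0$ be the finite set of operations that occur in $\A$ or in a template. \emph{Open terms} $u$ are generated by the grammar
\[
u ::= \tau(v,\bar z),
\qquad
v ::= x \mid \op(w_1,\ldots,w_m).
\]
Here $\tau$ is a template with its parameters renamed arbitrarily, $x \in X$, and $\op \in \Op_0$. Each $w_j$ is a parameter or an open term, and at least two of the $w_j$ are open terms. Every open term contains a register.

\begin{definition}[Shape]
A \emph{shape} is a substitution $S$ that is linear in its registers and parameters, and in which each $S(x)$ is either an open term or a single parameter. Parameters inside open terms are called \emph{inner} and have weight $\wt(z) = 1$. The others are called \emph{outer} and have weight $\wt(z) = \lambda$.
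\end{definition}

The identity substitution is a shape without parameters. A shape has at most $k$ occurrences of registers, so it is generated with at most $k$ uses of the rule $v ::= \op(w_1,\ldots,w_m)$ and at most $2k$ templates. There are therefore finitely many shapes up to renaming of parameters. Suppose that each template has at most $\rho$ parameters and that $m_0 \ge 2$ bounds the arities in $\Op_0$. Then the total weight of a shape is at most $\kappa k$, where
\[
\kappa = 2\rho + (m_0-2) + \lambda.
\]
For the template system of Lemma~\ref{lem:semiring} we have $\kappa = 8$.

The following lemma says that extending a shape uses each of its parameters only up to its weight. A variable of the extension costs at most $\lambda$, regardless of the size of the extension.

\begin{lemma}[Extending a Shape]
\label{lem:extend}
Let $S$ be a shape with parameter set $Z$, and let $Y$ be a set of further variables. Let $\sigma$ be a substitution over $\Op_0$, with variables in $X \cup Y \cup \{\val\}$, that is linear in $X \cup Y$. Then there are a shape $S'$ and, for each parameter $z'$ of $S'$, a term $e_{z'}$ over $Z \cup Y \cup \{\val\}$ such that:
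\begin{enumerate}
\item replacing each $z'$ by $e_{z'}$ in $S'$ gives a substitution that agrees with $S;\sigma$ for all values of the variables;
\item $\sum_{z'} \wt(z') \cdot \occ(y,e_{z'})$ is at most $\wt(y)$ for $y \in Z$, and at most $\lambda$ for $y \in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sigma$ is linear in $X \cup Y$, the substitution $S;\sigma$ is linear in $X \cup Y \cup Z$. Call a subterm $t$ of $\sigma$ \emph{closed} if $t[S]$ contains no register. In that case $t[S]$ contains no inner parameter of $S$ either.

We claim that if $t$ is not closed, then $t[S]$ is equal as a function to an open term $u$ whose parameters have been replaced by a list $\bar e$ of register-free terms, where:
\begin{itemize}
\item $u$ is linear and has the same registers as $t[S]$;
\item every variable of $\bar e$ occurs in $t[S]$;
\item in $\bar e$, each inner parameter of $S$ occurs at most once, and each other member of $Y \cup Z$ occurs at most $\lambda$ times.
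\end{itemize}
The proof is by induction on $t$. If $t$ is a register, take $u = S(t)$ and replace each parameter by itself. Otherwise $t = \op(t_1,\ldots,t_m)$, and the terms $t_j[S]$ share no variable other than $\val$.

Suppose that exactly one argument $t_i$ is not closed, and let $\tau(v,\bar z)$ be its open term. Take $\tau'$ and $\bar s$ from Definition~\ref{def:template}, and let $u = \tau'(v,\bar z')$ with fresh $\bar z'$. The parameters inside $v$ keep their terms. The terms for $\bar z'$ are obtained from $\bar s$ by replacing each member of $\bar z$ by its old term and each $y_j$ by $t_j[S]$. Each old term is used at most once. Each $t_j[S]$ with $j \ne i$ is used at most $\lambda$ times, is linear in $Y \cup Z$, and has no inner parameter. So the claim holds for $t$.

Suppose that at least two arguments are not closed. Take the template $\Box$ and $v = \op(w_1,\ldots,w_m)$. If $t_j$ is not closed, $w_j$ is its open term. If $t_j$ is closed, $w_j$ is a fresh parameter with the term $t_j[S]$. Nothing is duplicated, so the claim holds again.

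If $\sigma(x)$ is not closed, let $S'(x)$ be the open term given by the claim. If $\sigma(x)$ is closed, let $S'(x)$ be a fresh outer parameter with the term $\sigma(x)[S]$. Then $S'$ is a shape and (1) holds. A variable $y \in Y \cup Z$ occurs in $\sigma(x)[S]$ for at most one $x$. If $\sigma(x)$ is not closed, (2) follows from the claim, because the parameters of $S'(x)$ have weight $1$. If $\sigma(x)$ is closed, the sum in (2) equals $\lambda$, and $y$ is not an inner parameter.
\end{proof}

\subsection{The Tree of Runs}

Call a rooted tree \emph{reduced} if no node has exactly one child. The root has depth $0$. A reduced tree with $n$ leaves has at most $2n-1$ nodes, all of depth at most $n-1$.

\begin{lemma}
\label{lem:tree}
If $\lambda \ge 2$, then $\sum_\nu \lambda^{\dep(\nu)} \le 4\lambda^{n-1}$, where $\nu$ ranges over the nodes of a reduced tree with at most $n$ leaves.
\end{lemma}
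\begin{proof}
Put $g(a) = 2^{a+1}-3$. For $a,b \ge 1$, the inequality $(2^a-2)(2^b-2) \ge 0$ gives $g(a)+g(b) \le 2^{a+b}-2 \le g(a+b)$. Hence $1 + 2\sum_i g(a_i) \le g(\sum_i a_i)$ whenever there are at least two summands. By induction, $\sum_\nu 2^{\dep(\nu)} \le g(a)$ for a reduced tree with $a$ leaves. Now use $g(a) \le 2^{n+1}$ and $\lambda^{j} \le (\lambda/2)^{n-1} 2^{j}$ for $j \le n-1$.
\end{proof}

\begin{theorem}[Copyless UCRA to Copyless DCRA]
\label{thm:det}
Suppose that $\Op$ has a template system of multiplicity $\lambda$. Then every copyless UCRA over $\Op$ with $n$ states and $k$ registers is equivalent to a copyless DCRA over $\Op$. The DCRA has at most $4\kappa k\lambda^{n-1}$ registers if $\lambda \ge 2$, and at most $(2n-1)\kappa k$ registers if $\lambda = 1$.
\end{theorem}
\begin{proof}
We may assume that $\A$ has an accepting run and that each state lies on one. We describe a DCRA $\B$.

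\smallskip\noindent\emph{States and registers.}
A state of $\B$ is a reduced tree whose leaves are labeled by distinct states of $\A$, and in which each node $\nu$ carries a shape $S_\nu$. Different nodes have different parameters. Up to renaming there are finitely many such trees, and we keep only those that are reachable.

For each parameter $z$ of $S_\nu$, the automaton $\B$ stores
\[
\wt(z) \cdot \lambda^{\dep(\nu)}
\]
\emph{copies} of $z$, each in a register of its own. By Lemma~\ref{lem:tree}, or by counting nodes if $\lambda = 1$, the stated number of registers suffices. For each tree we fix one allocation of copies to registers. Registers that are not allocated are set to a constant.

After reading a word on which $\A$ has a run, $\B$ will satisfy the following invariant.
\begin{enumerate}
\item[(i)] The labels of the leaves are the last states of the runs of $\A$ on this word.
\item[(ii)] All copies of a parameter hold the same value. With these values, each $S_\nu$ denotes a map $D^X \to D^X$.
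\item[(iii)] The composition of these maps from the root to the leaf labeled $q$ is constant. Its value is the register assignment at the end of the run that reaches $q$.
\end{enumerate}

\smallskip\noindent\emph{Initialization.}
There is one leaf for each initial state $q$. Its shape assigns an outer parameter to each register $x$, and every copy of this parameter is initialized by $I(q)(x)$. If there are several leaves, they are the children of a root with the identity shape. The invariant holds.

\smallskip\noindent\emph{Transitions.}
On a tag $a$, modify the tree in three steps.
\begin{enumerate}
\item For each leaf labeled $q$ and each $(q,a,\theta,q') \in \Delta$, attach to this leaf a \emph{new} child that is labeled $q'$ and carries $\theta$. If there are no new nodes, $\B$ has no transition.
\item Delete the old nodes that have no new descendant.
\item Contract into a single node each maximal chain $\nu_0,\ldots,\nu_h$ in which $\nu_{i+1}$ is the only child of $\nu_i$ for all $i<h$. Chains with $h=0$ are allowed, so the chains partition the nodes.
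\end{enumerate}
The result is reduced. Its leaves correspond to the runs on the extended word. They therefore have distinct labels, and (i) holds.

Consider a chain $\nu_0,\ldots,\nu_h$. Let $j$ be the depth of $\nu_0$ before contraction, and $j'$ the depth of the resulting node. Then $j' \le j$. If $\nu_0$ is old, let $S = S_{\nu_0}$, and let $\sigma$ be the composition of the substitutions carried by $\nu_1,\ldots,\nu_h$. If $\nu_0$ is new, then $h=0$, and we let $S$ be the identity shape and $\sigma$ the update carried by $\nu_0$. In both cases $\sigma$ is linear in $X \cup Y$, where $Y$ is the set of parameters of the old nodes among $\nu_1,\ldots,\nu_h$.

Apply Lemma~\ref{lem:extend}. The contracted node receives the shape $S'$, and each copy of a parameter $z'$ is computed by the term $e_{z'}$. Over all these copies, a variable $y$ has
\[
\lambda^{j'} \sum_{z'} \wt(z') \cdot \occ(y,e_{z'})
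\]
occurrences. We compare this number with the number of stored copies of $y$.
\begin{itemize}
\item If $y$ is a parameter of $S$, there are at most $\wt(y)\lambda^{j'}$ occurrences and exactly $\wt(y)\lambda^{j}$ copies.
\item If $y \in Y$, there are at most $\lambda^{j'+1}$ occurrences. The node of $y$ had depth at least $j+1$, so there are at least $\lambda^{j+1}$ copies.
\end{itemize}
We can thus replace the occurrences of $y$ by pairwise different copies. Different chains use different parameters, so the whole update of $\B$ is copyless. It depends only on the old tree and on $a$.

All copies of $z'$ receive the same value, which gives (ii). By Lemma~\ref{lem:extend}(1), a contracted node denotes the composition of the maps along its chain, which gives (iii).

\smallskip\noindent\emph{Finalization.}
By (i) and unambiguity, at most one leaf is labeled by a final state $q$. The tree is final if there is such a leaf. Let $\sigma$ be the composition of the shapes from the root to it. The term $F(q)[\sigma]$ is linear in the parameters. Replace each parameter by one of its copies, and any remaining register of $\A$ by a constant. The resulting term is linear, and by (iii) its value is the output of $\A$.
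\end{proof}

The construction is effective once the template system is given. If $\A$ does not use $\val$, then neither does $\B$. With Lemma~\ref{lem:semiring}, we obtain the answer to the question of \cite{MR19}.

\begin{corollary}
\label{cor:semiring}
Over any semiring, every copyless UCRA with $n$ states and $k$ registers is equivalent to a copyless DCRA with at most $16k \cdot 2^n$ registers.
\end{corollary}

\section{A Lower Bound on the Number of Registers}
\label{sec:lower}

In this section the semiring is $(\N \cup \{-\infty\},\max,+)$ and inputs are words of tags. We nest the transactions of Example~\ref{ex:transactions} to depth $m$, and show that each level doubles the number of registers that must depend on one innermost input number. The proof has three steps:
\begin{enumerate}
\item Numbers are given in unary. By pumping, we treat them as variables and describe the registers of a DCRA by polynomials.
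\item By dropping blocks, we force the DCRA to keep the initial value of an accumulator apart from the block that will act on it.
\item We exhibit $2^m$ monomials of the output that must be produced through different registers.
\end{enumerate}

\subsection{Nested Transactions}

Fix $m \ge 1$. The tags are $e$, $\tg{init}_l$ for $1 \le l \le m+1$, and $\tg{open}_l$, $\tg{step}_l$, $\tg{keep}_l$, $\tg{drop}_l$ for $1 \le l \le m$. The automaton $\A_m$ has registers $x_1,\ldots,x_{m+1},y$, all initially $0$. Its states are $0,\ldots,m$. All of them are initial, and only $0$ is final, with output $x_1$. For $1 \le l \le m$, the transitions are:
\begin{itemize}
\item $0 \to 0$ on every tag that is not a $\tg{drop}$ tag;
\item $0 \to l$ on $\tg{open}_l$, and $l \to 0$ on $\tg{drop}_l$;
\item $l \to l$ on every tag other than $\tg{open}_l$.
\end{itemize}
All updates are the identity, except for the following loops at state $0$:
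\begin{align*}
e:\quad & y := y+1, \\
\tg{init}_l:\quad & x_l := y,\quad y := 0, \\
\tg{step}_l:\quad & x_l := \max(x_l + x_{l+1},\,y),\quad x_{l+1} := 0,\quad y := 0.
\end{align*}
The automaton is copyless. Each state has exactly one incoming transition for each tag, so every word has exactly one accepting run.

We consider inputs described by \emph{patterns}, which are sequences of tags and pairwise distinct variables. A variable stands for a sequence of letters $e$. A pattern of level $m+1$ has the form $t\ \tg{init}_{m+1}$, where $t$ is a variable. For $l \le m$, a \emph{block} of level $l$ has the form
\begin{equation}
\label{eq:block}
\tg{open}_l\ \ W_1\, t_1\, \tg{step}_l\ \cdots\ W_h\, t_h\, \tg{step}_l,
\end{equation}
where the $W_i$ are patterns of level $l+1$. A pattern of level $l$ has the form
\[
W = t_0\ \tg{init}_l\ \ B_1\, \tg{drop}_l\ \cdots\ B_s\, \tg{drop}_l\ \ B\ \tg{keep}_l,
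\]
where $s \ge 0$ and the \emph{dropped blocks} $B_1,\ldots,B_s$ and the \emph{kept block} $B$ have level $l$.

To each pattern we attach a multilinear polynomial with coefficients in $\N$. At level $m+1$ it is the variable $t$. If the kept block of $W$ is \eqref{eq:block}, it is
\begin{equation}
\label{eq:value}
V(W) = \sum_{i=0}^{h} t_i \prod_{j=i+1}^{h} V(W_j).
\end{equation}
Let $w$ assign natural numbers to the variables. For a monomial $\mu$, write $\langle \mu,w \rangle = \sum_t \deg_t(\mu)\,w(t)$. On an instance of a pattern, the accepting run of $\A_m$ skips exactly the dropped blocks and everything inside them. So if $W$ has level $1$ and each variable $t$ is replaced by $e^{w(t)}$, the output is the maximum of $\langle \mu,w \rangle$ over the monomials $\mu$ of $V(W)$.

\subsection{Symbolic Runs}

Let $\B$ be a copyless DCRA with $R$ registers that is equivalent to $\A_m$. We may assume that it does not use $\val$, since $\val$ can be replaced by a constant, and that all its states are reachable. As $\A_m$ computes a total function, $\B$ has a transition for every state and tag.

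\begin{lemma}[Pumping]
\label{lem:pump}
There is an integer $p \ge 1$ with the following property. For every state $q$ of $\B$ there are numbers $g_r \in \N$, one for each register $r$, such that for all $T \in \N$, reading $e^{p(T+3)}$ from $q$ has the same effect as reading $e^{3p}$ and then adding $g_r T$ to each register $r$.
\end{lemma}
\begin{proof}
The \emph{flow} of a copyless substitution $\sigma$ is the partial map that sends $r$ to $r'$ when $r$ occurs in $\sigma(r')$. Flows compose as substitutions do, and they form a finite monoid. We can therefore choose $p$ so that, from every state, $e^p$ leads to a state at which $e^p$ labels a loop whose substitution $\sigma$ has idempotent flow.

Call $r$ \emph{stable} if it occurs in $\sigma(r)$. By idempotence, $\sigma(r)$ is variable-free when $r$ is not stable. When $r$ is stable, no other stable register occurs in $\sigma(r)$. After one application of $\sigma$, the registers that are not stable thus hold fixed constants. Each further application acts on a stable register by a fixed map $f(x) = \max(x+a,b)$ with $a,b \in \N \cup \{-\infty\}$. If $a \in \N$, then $f^{T+1}(x) = f(x) + aT$, and we put $g_r = a$. If $a = -\infty$, then $f^{T+1} = f$. In this case, and for the registers that are not stable, we put $g_r = 0$.
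\end{proof}

We now run $\B$ symbolically on sequences of tags and distinct variables. Registers hold polynomials with coefficients in $\N$. We interpret $\max$ as addition, $+$ as multiplication, the constant $-\infty$ as $0$, and every other constant as $1$. Reading a variable $t$ means reading $e^{3p}$ and then multiplying each register $r$ by $t^{g_r}$. Write $P^\tau_r$ for the polynomial in register $r$ at time $\tau$, that is, after $\tau$ symbols. A polynomial \emph{contains} a variable if the variable occurs in one of its monomials. A variable is \emph{full} in a monomial if its exponent is at least $p$.

\begin{lemma}
\label{lem:monomials}
Let $W$ be a pattern of level $1$, and let $U$ be the output polynomial of the symbolic run on $W$.
\begin{enumerate}
\item Every variable contained in $U$ is contained in $V(W)$.
\item Suppose that no monomial of $V(W)$ contains both of two distinct variables $t$ and $t'$. Then $t'$ occurs in no monomial of $U$ in which $t$ is full.
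\item If some variables occur together in a monomial of $V(W)$, then they are all full in some monomial of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each variable $t$ by $e^{p(w(t)+3)}$. By Lemma~\ref{lem:pump} and induction along the run, the output of $\B$ is $\max_{\mu \in U} (\langle \mu,w \rangle + c_\mu)$, for numbers $c_\mu \in \N$ that do not depend on $w$. Compare this with the output of $\A_m$, replace $w$ by $Nw$, and let $N$ tend to infinity. We obtain
\[
\max_{\mu \in U}\ \langle \mu,w \rangle \;=\; p \cdot \max_{\mu \in V(W)} \langle \mu,w \rangle
\]
for all $w$. Recall that $V(W)$ is multilinear. Taking for $w$ the indicator of one variable gives (1) and shows that all exponents in $U$ are at most $p$. The indicator of $\{t,t'\}$ gives (2), and the indicator of the given set of variables gives (3).
\end{proof}

Next we record what copylessness means for symbolic runs. Let $\tau \le \tau'$. The content of a register $r'$ at time $\tau'$ is a polynomial $\Phi_{r'}$ in the registers at time $\tau$ and the variables read in between. It has nonnegative coefficients and degree at most $1$ in each register, and each register occurs in at most one $\Phi_{r'}$. Let $J_{r,r'}$ be $\partial \Phi_{r'}/\partial r$, evaluated at the contents of the registers at time $\tau$. Define $E^\tau_r$ in the same way, with the output $U$ in place of $r'$. Write $\le$ for the coefficientwise order. Then:
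\begin{enumerate}
\item[(a)] For each $r$ there is at most one $r'$ with $J_{r,r'} \ne 0$.
\item[(b)] $J_{r,r'} P^\tau_r \le P^{\tau'}_{r'}$ and $E^\tau_r P^\tau_r \le U$.
\item[(c)] $E^\tau_r = \sum_{r'} J_{r,r'} E^{\tau'}_{r'}$. For a variable $t$ that has been read by time $\tau$,
\[
\partial_t P^{\tau'}_{r'} = \sum_r J_{r,r'}\, \partial_t P^\tau_r
\qquad\text{and}\qquad
\partial_t U = \sum_r E^\tau_r\, \partial_t P^\tau_r .
\]
\end{enumerate}
The identities in (c) are instances of the chain rule.

\subsection{Counting Registers}

Consider an occurrence of a pattern $W$ of level $l \le m$ in the input. Let $t_0$ be its first variable, and let $\tau_W$ be the time just before its last tag $\tg{keep}_l$. We call the occurrence \emph{separated} if, at time $\tau_W$, every register that contains both $t_0$ and a variable of the kept block of $W$ also contains a variable of a dropped block of $W$.

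\begin{lemma}[Separation]
\label{lem:separate}
For every $1 \le l \le m+1$, any sequence of tags and distinct variables can be extended by a pattern $W$ of level $l$ in which all blocks have $h = R+2$, and all subpatterns of level at most $m$, including $W$ itself if $l \le m$, are separated.
\end{lemma}
\begin{proof}
We use downward induction on $l$. There is nothing to prove for $l = m+1$. For $l \le m$, append $t_0\,\tg{init}_l$, and then append blocks one at a time, choosing their subpatterns by the induction hypothesis. Call a register \emph{live} if it contains $t_0$ and no variable of a block of $W$ that has already been dropped. At the end of a block, if some live register contains a variable of this block, append $\tg{drop}_l$ and continue. Otherwise append $\tg{keep}_l$ and stop. If the process stops, then $W$ is separated.

To see that it stops, let $\tau \le \tau'$ be times after $t_0$ has been read, and suppose that $P^{\tau'}_{r'}$ contains $t_0$. By (c), there is a register $r$ such that $J_{r,r'} \ne 0$ and $P^\tau_r$ contains $t_0$. By (b), every variable of $P^\tau_r$ is contained in $P^{\tau'}_{r'}$. By (a), different registers $r'$ give different registers $r$. Hence the number of live registers never increases. When a block is dropped, the registers that are live afterwards come from live registers that contain no variable of this block, so the number strictly decreases. At most $R$ blocks are therefore dropped.
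\end{proof}

\begin{theorem}
\label{thm:lower}
For every $n \ge 2$, there is a copyless UCRA over the max-plus semiring, with $n$ states and $n+1$ registers, such that every equivalent copyless DCRA has at least $2^{n-1}$ registers. The UCRA computes a total function and does not use $\val$.
\end{theorem}
\begin{proof}
Take $\A_m$ with $m = n-1$, and let $\B$ and $R$ be as above. Let $W^1$ be the pattern of level $1$ that Lemma~\ref{lem:separate} gives for the empty sequence, and let $U$ be the output polynomial on $W^1$. We first choose nested subpatterns $W^2,\ldots,W^{m+1}$, each in the kept block of the previous one. By \eqref{eq:value}, variables of such a subpattern $W^l$ occur together in a monomial of $V(W^1)$ exactly when they do so in $V(W^l)$.

Suppose that $W^l$ has been chosen, with $l \le m$. Write its kept block as in \eqref{eq:block}, and put $\tau = \tau_{W^l}$. Say that a register $r$ \emph{blocks} an index $i \in \{2,\ldots,R+2\}$ if $t_{i-1}$ is full in some monomial of $E^\tau_r$ and $P^\tau_r$ contains a variable of $W_i$.

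A register cannot block two indices $i < i'$. Otherwise, by (b), some monomial of $U$ would have $t_{i'-1}$ full and contain a variable of $W_i$. Since $i \le i'-1$, these two variables do not occur together in \eqref{eq:value}, contrary to Lemma~\ref{lem:monomials}(2). There are $R+1$ indices, so some index $i$ is not blocked. Put
\[
W^{l+1} = W_i, \qquad a_l = t_0, \qquad b_l = t_{i-1}.
\]

Let $d$ be the variable of $W^{m+1}$, and let $\tau_0$ be the time just after $d$ is read. Choose one variable from each pair $\{a_l,b_l\}$. By \eqref{eq:value}, the chosen variables and $d$ occur together in a monomial of $V(W^1)$. By Lemma~\ref{lem:monomials}(3), the chosen variables are full in some monomial of
\[
\partial_d U = \sum_r G_r,
\qquad\text{where } G_r = E^{\tau_0}_r\, \partial_d P^{\tau_0}_r .
\]
There are $2^m$ choices. Suppose that $R < 2^m$. Then two choices are served by the same $G_r$. They differ at some level $l$, so $G_r$ has a monomial in which $a_l$ is full and a monomial in which $b_l$ is full.

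Put $\tau = \tau_{W^l}$, and apply (a) and (c) to the times $\tau_0 \le \tau$. Since $G_r \ne 0$, there is a register $r'$ such that, with $E = E^\tau_{r'}$ and $P = P^\tau_{r'}$,
\[
G_r = E \cdot H,
\qquad
0 \ne H = J_{r,r'}\, \partial_d P^{\tau_0}_r \le \partial_d P .
\]
Thus $P$ contains $d$ and every variable of $H$. We have $E \ne 0$ and $EP \le U$, so by Lemma~\ref{lem:monomials}(1), $P$ contains no variable of a dropped block. Since $W^l$ is separated and $d$ lies in its kept block, $P$ does not contain $a_l$. Neither does $H$, and so $a_l$ is full in a monomial of $E$.

The variables $a_l$ and $b_l$ do not occur together in \eqref{eq:value}. From $EP \le U$ and Lemma~\ref{lem:monomials}(2), it follows that $P$ does not contain $b_l$. Neither does $H$, and so $b_l$ is full in a monomial of $E$. But $P$ contains the variable $d$ of $W^{l+1}$. Hence $r'$ blocks the index chosen at level $l$, a contradiction.
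\end{proof}

\section{Characterizations and Closure Properties}
\label{sec:char}

Theorem~\ref{thm:det} allows results to be transferred between the unambiguous and the deterministic model. We first recall three other ways of specifying a function.

A DCRA \emph{with regular look-ahead} may base each transition on the state reached by a fixed finite automaton that reads the remaining tags deterministically from right to left.

A UCRA has \emph{bounded copying} if there is a constant $c$ with the following property. Whenever $\theta_1,\ldots,\theta_h$ are the updates along a suffix of an accepting run that ends in $q$, each register occurs at most $c$ times in $F(q)[\theta_1;\cdots;\theta_h]$.

A \emph{forward-only word-to-tree MSO transduction} \cite{AFMRS} uses monadic second-order formulas over the tags to define a term over $\Op$ and $\val$. The nodes of the term are taken from a fixed number of copies of the input positions, and no node lies at a later position than its parent. The output is the value of this term, where $\val$ denotes the input value at its position. We use the theorem of \cite[Section~3]{AFMRS} that, for every $\Op$, these transductions define exactly the functions computed by copyless UCRAs.

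\begin{theorem}
\label{thm:char}
Suppose that $\Op$ has a template system, as is the case for every semiring. Then the following define the same class of functions:
\begin{enumerate}
\item copyless DCRAs;
\item copyless DCRAs with regular look-ahead;
\item copyless UCRAs;
\item UCRAs with bounded copying;
\item forward-only word-to-tree MSO transductions.
\end{enumerate}
\end{theorem}
\begin{proof}
Model (1) is a special case of (2). A UCRA can guess and verify the unique run of a look-ahead automaton, so (2) is contained in (3). Theorem~\ref{thm:det} shows that (3) is contained in (1). The equivalence of (3) and (5) is the cited theorem, and (3) is the case $c=1$ of (4).

For the inclusion of (4) in (3), we use the standard device of guessing how many copies of each register will be needed. The states are pairs $(q,\eta)$ with $\eta: X \to \{0,\ldots,c\}$, and there are $c$ copies of each register. The pair is initial if $q$ is, with all copies initialized by $I(q)$. It is final if $q$ is final and $\eta(y) = \occ(y,F(q))$ for all $y$. A transition $(q,a,\theta,q')$ gives a transition from $(q,\eta)$ to $(q',\eta')$ whenever
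\[
\eta(y) = \sum_{x \in X} \eta'(x) \cdot \occ(y,\theta(x))
\quad\text{for all } y \in X.
\]
It computes the first $\eta'(x)$ copies of each $x$ by $\theta(x)$, using each of the first $\eta(y)$ copies of $y$ once, and sets the other copies to a constant. The output term likewise uses a different copy for each occurrence. An accepting run of the original automaton determines the maps $\eta$ from right to left, and their values are at most $c$. The new automaton is therefore an equivalent copyless UCRA.
\end{proof}

\begin{corollary}
Over a semiring, let $\A$ be a copyless CRA with a bounded number of accepting runs on each input. The sum of the outputs of these runs is computed by a copyless DCRA.
\end{corollary}
\begin{proof}
Order the accepting runs on each word lexicographically. For fixed $i$, the runs that come $i$-th on their own input form an MSO-definable, and hence regular, language. The product of $\A$ with a deterministic automaton for this language is a copyless UCRA. Determinize these finitely many UCRAs, complete them with nonfinal sink states, run them in parallel on disjoint registers, and add the outputs that are defined.
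\end{proof}

Copyless UCRAs are closed under choice and under the quantitative versions of unambiguous concatenation and iteration \cite[Section~2.6]{AFMRS}. By Theorem~\ref{thm:char}, copyless DCRAs over a semiring have the same closure properties.

In the other direction, it is shown in \cite{MR19} that copyless DCRAs over the max-plus semiring are not closed under reversal and are strictly less expressive than weighted automata. Both limitations therefore hold for all five models of Theorem~\ref{thm:char}.

\section{Related Work}
\label{sec:related}

\paragraph{\bf\em Copyless cost register automata}
CRAs were introduced in \cite{ADDRY}. The closest earlier result is the determinization of unambiguous copyless CRAs of bounded alternation by Mazowiecki and Riveros \cite{MR19}. Their construction also maintains a tree of runs, and it preserves bounded alternation. Corollary~\ref{cor:semiring} needs neither bounded alternation nor commutativity. The same authors characterized the bounded-alternation class by a logic \cite{MR15}, as a step towards a logic for all copyless CRAs. Theorem~\ref{thm:char} gives such a logic by way of the characterization of the unambiguous model due to Alur, Fisman, Mamouras, Raghothaman and Stanford \cite{AFMRS}. The expressiveness and decision problems of copyless CRAs over particular semirings are studied further in \cite{ACMP,MPS}.

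\paragraph{\bf\em Streaming transducers}
Deterministic copyless streaming string transducers capture the MSO-definable string functions \cite{AC}, and so do those with bounded copying \cite{AFT,DJR}. Look-ahead can also be removed from streaming tree transducers, whose registers hold trees with holes \cite{AD}. Storing pending computations as terms with holes is an idea from this line of work. For strings, such terms can be composed without duplication, which is the case $\lambda=1$ of Theorem~\ref{thm:det}. The new ingredient here is the accounting of copies by depth, which handles $\lambda > 1$ with registers that hold only values.

\paragraph{\bf\em Evaluation of expressions}
The representation of a semiring expression with one hole by an affine map is classical in parallel evaluation and tree contraction \cite{Brent,MillerReif}. It is also used to simplify the terms stored by CRAs and by evaluators for quantitative regular expressions \cite{ADDRY,AFR}. Lemma~\ref{lem:extend} is a contraction of this kind, with a bound on how often each operand is used.

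\paragraph{\bf\em Register complexity}
The number of registers needed by CRAs whose updates only add or multiply by constants is studied in \cite{AR,DRT}. For registers that can only be extended by letters, \cite{AFMRS} shows that each consecutive guess doubles the number of registers of a copyless DCRA, so that determinization fails. Lemma~\ref{lem:separate} exploits the same loss of copies to refuted guesses. Over a semiring the automaton can avoid this loss by postponing its updates, and the bound of Theorem~\ref{thm:lower} comes from the cost of nested postponement.

\section{Conclusion}
\label{sec:conclusion}

We have shown that unambiguous and deterministic copyless CRAs are equally expressive over every semiring, and more generally over every set of operations with a template system. Over semirings, determinization multiplies the number of registers by $O(2^n)$ for an automaton with $n$ states, and the base $2$ cannot be improved. The deterministic model consequently admits regular look-ahead and bounded copying, and it coincides with forward-only word-to-tree MSO transductions. Our lower bound uses a number of registers that grows with $n$. We leave open the exact cost of determinization when the number of registers is fixed.

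\end{document}
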